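\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Crit}{Crit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Amenable semigroups of polynomials]{A short proof of the classification of amenable semigroups of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Pakovich's characterizations of left and right amenable semigroups of complex polynomials. They rest on two computations with the B\"ottcher series, and use neither Ritt's decomposition theory nor the classification of commuting polynomials. We also derive the corresponding theorem for tame rational functions from the Riemann--Hurwitz formula and the de Franchis theorem.
\end{abstract}

\maketitle

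\section{Introduction}

Amenability originates in von Neumann's work on the Banach--Tarski paradox. For semigroups, where it was first studied by Day, it has two versions (see \cite{pat}). A semigroup $S$ is \emph{left amenable} if there is a finitely additive probability measure $\mu$ on the set of all its subsets such that
$$\mu(\{s\in S: as\in T\})=\mu(T)\qquad (a\in S,\ T\subseteq S).$$
It is \emph{left reversible} if $aS\cap bS\neq\emptyset$ for all $a,b\in S$. Reversing the order of multiplication gives the ``right'' notions, and $S$ is \emph{amenable} if it is both left and right amenable.

Cabrera and Makienko \cite{cm} began the study of these properties for semigroups of rational functions under composition. The polynomial case was then settled by Pakovich \cite{amen}. The purpose of this paper is to give simpler proofs of his theorems.

All the functions we compose are non-constant, so they can always be cancelled on the right. We normalize the Chebyshev polynomials by $T_n(z+1/z)=z^n+z^{-n}$. A polynomial is \emph{non-special} if it has degree $n\geq2$ and is conjugate neither to $z^n$ nor to $\pm T_n$. For a rational function $R$ of degree at least two, $C(R)$ is its centralizer among rational functions, and $G(R)$ is the group of M\"obius transformations $\sigma$ for which
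$$R\circ\sigma=\gamma_R(\sigma)\circ R$$
with some M\"obius transformation $\gamma_R(\sigma)$. The map $\gamma_R$ is a homomorphism. If $\Gamma$ is a subgroup of $G(R)$ with $\gamma_R(\Gamma)\subseteq\Gamma$, then $\Gamma$ and $R$ generate the semigroup
$$S_{\Gamma,R}=\{\sigma\circ R^{\circ s}:\sigma\in\Gamma,\ s\geq0\}.$$

\begin{theorem}[\cite{amen}]\label{left}
For a semigroup of polynomials $S$ containing a non-special polynomial, the following are equivalent.
\begin{enumerate}[label=\arabic*)]
\item $S$ is left reversible.
\item $S$ is left amenable.
\item $S$ is amenable.
\item $S\subseteq S_{\Gamma,R}$, where $R$ is a non-special polynomial and $\Gamma$ is a subgroup of $G(R)$ with $\gamma_R(\Gamma)=\Gamma$.
\item $S\subseteq C(P)$ for a non-special polynomial $P$.
\end{enumerate}
When $S$ has no elements of degree one, these conditions hold if and only if any two elements of $S$ have a common iterate.
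\end{theorem}

Let $J_P$ be the Julia set of $P$ and $\mu_P$ its measure of maximal entropy. The set $E(P)$ consists of the rational functions $Q$ of degree at least two with $\mu_Q=\mu_P$ and of the M\"obius transformations preserving $\mu_P$. For a non-empty compact set $K\subset\C$, let $I(K)$ be the semigroup of polynomials $Q$ with $Q^{-1}(K)=K$.

\begin{theorem}[\cite{amen}]\label{right}
For a semigroup of polynomials $S$ containing a non-special polynomial, the following are equivalent.
\begin{enumerate}[label=\arabic*)]
\item $S$ is right reversible.
\item $S$ is right amenable.
\item $S\subseteq S_{\Gamma,R}$, where $R$ is a non-special polynomial and $\Gamma$ is a subgroup of $G(R)$ with $\gamma_R(\Gamma)\subseteq\Gamma$.
\item $S\subseteq I(K)$, where $K$ is not a segment or a union of concentric circles.
\item $S\subseteq E(P)$ for a non-special polynomial $P$.
\item No subsemigroup of $S$ is free of rank two.
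\end{enumerate}
When $S$ has no elements of degree one, these conditions hold if and only if any $A,B\in S$ satisfy, for some $k,l\geq1$, the equalities
\begin{equation}\label{tw}
A^{\circ2k}=A^{\circ k}\circ B^{\circ l},\qquad B^{\circ2l}=B^{\circ l}\circ A^{\circ k}.
\end{equation}
\end{theorem}

A rational function $A$ of degree at least two is \emph{tame} if every component of the curve $A(x)=A(y)$ other than the diagonal has genus at least two.

\begin{theorem}[\cite{amen}]\label{tame}
For a semigroup $S$ consisting of tame rational functions, the following are equivalent.
\begin{enumerate}[label=\arabic*)]
\item $S$ is left reversible.
\item $S$ is left amenable.
\item $S$ is amenable.
\item $S\subseteq C(P)$ for a tame rational function $P$.
\item Any two elements of $S$ have a common iterate.
\item No subsemigroup of $S$ is free of rank two.
\end{enumerate}
\end{theorem}

The original proofs of Theorems \ref{left} and \ref{right} follow the approach of Ghioca, Tucker and Zieve \cite{gtz}. They use Ritt's second theorem and the description of decompositions of iterates in \cite{zm}. They also rely on Ritt's theorem on commuting functions \cite{ritt}, and on results about semiconjugacies, invariant compact sets, and functions sharing a measure of maximal entropy.

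A shorter route is known on the right-hand side. Jiang and Zieve \cite{jz} and Pakovich \cite{sha,formal} treated finitely generated semigroups by passing to the B\"ottcher coordinate and following the gap between the first two terms of a series. This invariant also appears in the work of Dorfer and Woracek \cite{dw}. The argument shows that the elements of the semigroup become monomials, after which the explicit classification is obtained by quoting the theory of commuting polynomials or of polynomials with a common Julia set. It does not apply as it stands to left reversibility: an equation $A\circ X=B\circ Y$ always has solutions in formal series.

We use the same coordinate and the same invariant, and add two arguments which we have not found in the literature. The first (Theorem \ref{rev}) handles left reversibility by comparing $P\circ Q\circ P^{\circ n}$ with $Q\circ P^{\circ(n+1)}$. The second (Theorem \ref{ratio}) is a Wronskian computation showing that two polynomials which are monomials in the B\"ottcher coordinate of a non-special polynomial cannot have distinct but nearly equal degrees. It replaces all the classification results mentioned above.

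As a result, Theorem \ref{left} is proved from the existence of the B\"ottcher series alone. Theorem \ref{right} needs in addition the standard properties of the Green function, to interpret conditions 4) and 5).

Section 2 deals with amenability of the semigroups $S_{\Gamma,R}$. Section 3 describes the polynomials that are monomials in a given B\"ottcher coordinate. Theorems \ref{left} and \ref{right} are proved in Section 4. Section 5, which is independent of Sections 3 and 4, contains the proof of Theorem \ref{tame}.

\section{Amenability of semigroups $S_{\Gamma,R}$}

\subsection{Amenable semigroups}
The first lemma is standard, and the second is the usual F{\o}lner argument.

\begin{lemma}\label{abs}
A semigroup $S$ is right reversible if it is right amenable, or if it is right cancellative and has no free subsemigroup of rank two. The same holds with ``left'' in place of ``right''.
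\end{lemma}

\begin{proof}
A right invariant measure gives mass one to both $Sa$ and $Sb$, so these sets meet.

In the second case, given $a\ne b$, take two different words in $a,b$ that are equal in $S$. If they have the form $u$ and $wcu$, where $c$ is a letter and $w$ may be empty, multiply both on the left by the other letter. Now neither word is a suffix of the other. Cancelling their longest common suffix and multiplying on the left by $a$, we obtain an element of $Sa\cap Sb$.
\end{proof}

\begin{lemma}\label{fol}
Let $\mathcal U$ be a finite set of rational functions and $R$ a rational function of degree $r\geq2$. Any semigroup $S$ contained in $\{U\circ R^{\circ s}:U\in\mathcal U,\ s\geq0\}$ is right amenable. If $S$ is left cancellative, it is amenable.
\end{lemma}

\begin{proof}
Put $F_n=\{A\in S:\deg A\leq r^n\}$. Then $|F_{n+k}\setminus F_n|\leq k|\mathcal U|$. For fixed $k$ it follows that $|F_{n+k}\setminus F_n|=o(|F_n|)$, since either $|F_n|\to\infty$ or $F_n=S$ for large $n$. Define $\mu(T)$ as the limit of $|T\cap F_n|/|F_n|$ along a non-principal ultrafilter.

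If $A\in F_k$, then $X\mapsto X\circ A$ maps $F_n$ injectively into $F_{n+k}$. So the number of $X\in F_n$ with $X\circ A\in T$ differs from $|T\cap F_n|$ by at most $|F_{n+k}\setminus F_n|$, and $\mu$ is right invariant. If $S$ is left cancellative, the same applies to $X\mapsto A\circ X$.
\end{proof}

\subsection{Semigroups $S_{\Gamma,R}$}
The next statement contains Theorem 1.4 of \cite{amen}, and the pigeonhole argument for part (b) is taken from that paper. It applies in particular when $R$ is a non-special polynomial.

\begin{theorem}\label{sgr}
Let $R$ be a rational function of degree $r\geq2$ not conjugate to $z^{\pm r}$. Let $\Gamma$ be a subgroup of $G(R)$ with $\gamma_R(\Gamma)\subseteq\Gamma$, and $S$ a subsemigroup of $S_{\Gamma,R}$.
\begin{enumerate}[label=(\alph*)]
\item $S$ is right amenable.
\item Any $A,B\in S$ of degree at least two satisfy \eqref{tw} for some $k,l\geq1$.
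\item If $\gamma_R(\Gamma)=\Gamma$, then $S$ is cancellative and amenable. Otherwise, $S_{\Gamma,R}$ is not left reversible.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\sigma\in\Gamma$ we have $R^{\circ2}\circ\sigma=\gamma_R^{\circ2}(\sigma)\circ R^{\circ2}$. Hence $\sigma$ permutes the set of critical points $\Crit R^{\circ2}=\Crit R\cup R^{-1}(\Crit R)$. This set has at least three points, for otherwise $\Crit R$ would be a completely invariant pair and $R$ would be conjugate to $z^{\pm r}$. So $\Gamma$ is finite, and (a) follows from Lemma \ref{fol}.

In (b), passing to iterates, we may assume that $\deg A=\deg B$. Then $A^{\circ j}=\sigma_j\circ B^{\circ j}$ with $\sigma_j\in\Gamma$. Choose $i,p\geq1$ with $\sigma_{i+p}=\sigma_i$. Then $A^{\circ(i+p)}=A^{\circ i}\circ B^{\circ p}$, and by induction $A^{\circ(k+tp)}=A^{\circ k}\circ B^{\circ tp}$ for all $k\geq i$ and $t\geq1$. Thus the first equality in \eqref{tw} holds whenever $k=l$ is a large multiple of $p$. By symmetry, both hold for a suitable $k=l$.

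For (c), note that an element of $S_{\Gamma,R}$ has a unique expression $\sigma\circ R^{\circ s}$, and that
$$(\sigma\circ R^{\circ s})\circ(\tau\circ R^{\circ t})=\sigma\circ\gamma_R^{\circ s}(\tau)\circ R^{\circ(s+t)}.$$
If $\gamma_R(\Gamma)=\Gamma$, then $\gamma_R$ is injective on the finite group $\Gamma$. So $S$ is left cancellative, and Lemma \ref{fol} applies. If $\sigma\in\Gamma\setminus\gamma_R(\Gamma)$, the same formula shows that $R\circ X\neq\sigma\circ R\circ Y$ for all $X,Y\in S_{\Gamma,R}$.
\end{proof}

\section{Semigroups $M(P)$}

\subsection{Series at infinity}
We work with Laurent series in $1/z$. The \emph{degree} of a non-zero series is its largest exponent. The composition $f\circ h$ is defined when $\deg h\geq1$, and the series of degree one form a group. As in \cite{dw,jz}, let $\gap f\geq1$ be the difference between the two largest exponents of $f$, with $\gap f=\infty$ for a monomial.

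If $f=az^m(1+\alpha z^{-p}+\cdots)$ with $m\geq 1$, then $f\circ h=ah^m(1+\alpha h^{-p}+\cdots)$, and $\gap h^m=\gap h$. Therefore, for series of positive degree,
\begin{equation}\label{gap}
\gap(f\circ h)\geq\min(\gap h,\ \deg h\cdot\gap f),
\end{equation}
\emph{with equality if the two numbers on the right differ}. In particular, composing with a monomial of degree $n$ on the left preserves the gap, while composing with it on the right multiplies the gap by $n$.

Part (b) of the following lemma is due to Ritt and Levi (see \cite{levi}).

\begin{lemma}\label{levi}
Let $X,Y,U,V$ be non-constant polynomials.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is a series and $f\circ X$ is a polynomial, then $f$ is a polynomial.
\item If $U\circ X=V\circ Y$ and $\deg U=\deg V$, then $U=V\circ\sigma$ for a polynomial $\sigma$ of degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f_0$ be the sum of the terms of $f$ with negative exponents. Then $f_0\circ X$ is a polynomial having only negative exponents, so $f_0=0$.

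(b) Let $n=\deg U$, and write $U=u^n$ and $V=v^n$ with series $u,v$ of degree one. After multiplying $v$ by an $n$th root of unity, we have $u\circ X=v\circ Y$. The series $\sigma=v^{-1}\circ u$ satisfies $\sigma\circ X=Y$, so it is a polynomial by (a). Finally, $V\circ\sigma=u^n=U$.
\end{proof}

\subsection{The B\"ottcher coordinate}
For the rest of this section, $P$ is a non-special polynomial of degree $d$. Our statements are unaffected by affine conjugation, so we assume that $P=z^d+O(z^{d-2})$. By B\"ottcher's theorem (\cite{mil}, \S9), there is a series
$$\psi=\sum_{j\geq-1}b_jz^{-j},\qquad b_{-1}=1,$$
convergent near infinity, such that $P\circ\psi=\psi\circ z^d$. Comparing the coefficients of $z^{d-1}$ gives $b_0=0$. For a non-constant polynomial $Q$ put
$$\wh Q=\psi^{-1}\circ Q\circ\psi.$$
The map $Q\mapsto\wh Q$ is injective, preserves composition and degree, and sends $P$ to $z^d$. We define
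$$M=M(P)=\{Q:\wh Q\text{ is a monomial}\}.$$

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\alph*)]
\item $b_k\neq0$ for some $k\geq2$.
\item There are $\ell,L\geq1$ such that the elements of $M$ of degree one are the rotations $\sigma=\zeta z$ with $\zeta^\ell=1$, for which $\wh\sigma=\sigma$, while $\gap\wh\sigma\leq L$ for every other polynomial $\sigma$ of degree one.
\item If $A,B\in M$ and $\deg B$ divides $\deg A$, then $A=Q\circ B$ with $Q\in M$.
\item A polynomial $Q$ commuting with some $A\in M$ of degree at least two belongs to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\psi=z+\beta^2/z$ for some $\beta$. If $\beta=0$, then $P=z^d$. If $\beta\neq0$, then
$$P(\beta(z+1/z))=\beta^dz^d+\beta^{2-d}z^{-d}.$$
The symmetry $z\mapsto1/z$ gives $\beta^{d-1}=\pm1$, so $P(\beta z)=\pm\beta T_d(z)$.

(b) Let $\sigma=cz+b$. The series $\wh\sigma-cz$ has the same leading term as
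$$\psi\circ\wh\sigma-\psi(cz)=\sigma\circ\psi-\psi(cz)=b+\sum_{j\geq1}b_j(c-c^{-j})z^{-j}.$$
So $\gap\wh\sigma=1$ if $b\neq0$. If $b=0$, then $\gap\wh\sigma$ is the least $j+1$ with $b_j\neq0$ and $c^{j+1}\neq1$, and $\wh\sigma=cz$ if there is no such $j$. Let $\ell$ be the greatest common divisor of the numbers $j+1$ with $j\geq1$ and $b_j\neq0$. It remains to choose $L$ so large that those of these numbers which are at most $L$ already have greatest common divisor $\ell$.

(c) We have $\wh A=h\circ\wh B$ for a monomial $h$. The series $Q=\psi\circ h\circ\psi^{-1}$ satisfies $Q\circ B=A$, so it is a polynomial by Lemma \ref{levi}(a).

(d) Taking gaps in $\wh A\circ\wh Q=\wh Q\circ\wh A$ gives $\gap\wh Q=\deg A\cdot\gap\wh Q$. Hence $\gap\wh Q=\infty$.
\end{proof}

\subsection{The structure of $M(P)$ and $C(P)$}
The following computation rests on the fact that a non-zero polynomial in $\psi$ cannot have negative degree.

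\begin{theorem}\label{ratio}
If $U,V\in M$ have degrees $m<n$, then $n/m\geq1+1/(2d)$.
\end{theorem}

\begin{proof}
Put $\delta=n-m$, and suppose that $m>2d\delta$. Let $k\geq2$ be minimal with $b_k\neq0$, and put $e=km-n$. Then
\begin{equation}\label{e}
e\geq m-\delta>(2d-1)\delta.
\end{equation}
Take a polynomial $W$ with $W'=mUV'-nVU'$, and let $f=W\circ\psi$. Write $x=\wh U$ and $y=\wh V$. These are monomials of degrees $m$ and $n$, and $U\circ\psi=\psi(x)$, $V\circ\psi=\psi(y)$. By the chain rule,
$$zf'(z)=mn\sum_{i,j\geq-1}(i-j)\,b_ib_j\,x^{-i}y^{-j}.$$
The pairs $(i,j)=(1,-1)$ and $(-1,1)$ contribute multiples of $z^{\delta}$ and $z^{-\delta}$. Every other non-zero term has $i\geq k$ or $j\geq k$. Among these terms, the exponent $-im-jn$ is largest for $(i,j)=(k,-1)$ and only for this pair, where it equals $-e$. So, for a suitable constant of integration,
$$f=\alpha z^\delta+\beta z^{-\delta}+\varepsilon z^{-e}+O(z^{-e-1}),\qquad\varepsilon\neq0.$$
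As $f$ is a non-zero polynomial in $\psi$, we have $\alpha\neq0$. Dividing $W$ by $\alpha$, we may assume that $\alpha=1$.

Let $D$ be the monic polynomial of degree $d$ such that $D(t+\beta/t)=t^d+(\beta/t)^d$. Then
\begin{align*}
D\circ f&=z^{d\delta}+\beta^dz^{-d\delta}+d\varepsilon z^{(d-1)\delta-e}+O(z^{(d-1)\delta-e-1}),\\
f\circ z^d&=z^{d\delta}+\beta z^{-d\delta}+O(z^{-de}).
\end{align*}
By \eqref{e}, we have $-de<(d-1)\delta-e<-d\delta$. Hence $D\circ f-f\circ z^d$ is non-zero and has negative degree. But it equals $(D\circ W-W\circ P)\circ\psi$, a contradiction.
\end{proof}

We now recover the classical descriptions of polynomials that commute (\cite{julia,ritt}) or have a common Julia set (\cite{be,ss}).

\begin{theorem}\label{str}
\begin{enumerate}[label=(\alph*)]
\item The degrees of the elements of $M$ are powers of a single integer, and every element of $M$ of degree at least two is non-special.
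\item Let $N$ be either $M$ or the set of polynomials in $C(P)$. Then $N=S_{\Gamma,R}$, where $R$ is a non-special polynomial and $\Gamma\subseteq G(R)$ is a finite group of rotations about $0$ with $\gamma_R(\Gamma)\subseteq\Gamma$. In the second case $\gamma_R(\Gamma)=\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The ratios of degrees of elements of $M$ form a subgroup of $\mathbb R_{>0}$, which is discrete by Theorem \ref{ratio}. So it is generated by a rational number $q>1$. Since $d$ is a power of $q$, the number $q$ is an integer.

A conjugate of $z^n$ or $\pm T_n$ commutes with polynomials of degrees $3$ and $5$. If it belonged to $M$ and $n\geq 2$, these polynomials would belong to $M$ by Lemma \ref{basic}(d), which is impossible.

(b) By Lemma \ref{basic}(d), we have $N\subseteq M$. Lemma \ref{basic}(c) holds for $N$ as well, because $Q$ commutes with $P$ whenever $B$ and $Q\circ B$ do. The elements of $N$ of degree one form a finite group of rotations $\Gamma$, by Lemma \ref{basic}(b).

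Let $R\in N$ have the least degree greater than one. By (a), $R$ is non-special, and $\deg R$ divides the degree of every element of $N\setminus\Gamma$. Dividing repeatedly by $R$, we write every element of $N$ as $\sigma\circ R^{\circ s}$ with $\sigma\in\Gamma$. Applying this to $R\circ\sigma$, we see that $\Gamma\subseteq G(R)$ and $\gamma_R(\Gamma)\subseteq\Gamma$. Thus $N=S_{\Gamma,R}$.

In the second case, suppose that $\sigma\in\Gamma$ and $R\circ\sigma=R$. Since $R$ is a right factor of $P$, we get $P=P\circ\sigma=\sigma\circ P$, so $\sigma=z$. Hence $\gamma_R$ is injective on $\Gamma$, and therefore surjective.
\end{proof}

\subsection{Semigroups $E(P)$ and $I(K)$}
This subsection is needed only for conditions 4) and 5) of Theorem \ref{right}. We use the following standard facts (\cite{mil}, \S4 and \S9; \cite{bro,lyu}). For a polynomial $A$ of degree $n\geq2$, the Green function
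$$g_A=\lim_{j\to\infty}n^{-j}\log^+|A^{\circ j}|$$
is continuous on $\C$, harmonic off $J_A$, and zero at the points with bounded orbit. The measure $\mu_A$ equals $\Delta g_A/2\pi$ and has support $J_A$. Near infinity, $g_P\circ\psi=\log|z|$. Finally, as $P$ is not conjugate to $z^d$, the closure of the backward orbit under $P$ of any point of $\C$ contains $J_P$.

\begin{lemma}\label{green}
\begin{enumerate}[label=(\alph*)]
\item $M\subseteq E(P)$.
\item If $P\in I(K)$, then $I(K)\subseteq M$.
\item $J_P$ is not a segment or a union of concentric circles.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $M=S_{\Gamma,R}$ as in Theorem \ref{str}. If $Q=\sigma\circ R^{\circ s}$ with $\sigma\in\Gamma$ and $s\geq1$, then $|Q^{\circ j}|=|R^{\circ sj}|$, so $g_Q=g_R$. In particular, $g_P=g_R$. Similarly, $|R^{\circ j}\circ\sigma|=|R^{\circ j}|$ gives $g_R\circ\sigma=g_R$. Now take Laplacians.

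(b) Since $P^{-1}(K)=K$, the set $K$ contains $J_P$, and $g_P=0$ on $K$. Let $Q\in I(K)$ have degree $n$. The function $g_P\circ Q-ng_P$ is continuous and bounded on $\C$, zero on $K$, and harmonic off $K$. By the maximum principle, it vanishes identically. So $|\wh Q(z)|=|z|^n$ near infinity, and $\wh Q$ is a monomial.

(c) By (b), we have $I(J_P)\subseteq M$. If $J_P$ were a segment, then $M$ would contain a conjugate of $T_2$, contrary to Theorem \ref{str}(a). If it were a union of concentric circles, then $M$ would contain infinitely many rotations, contrary to Lemma \ref{basic}(b).
\end{proof}

\section{Amenable semigroups of polynomials}

\subsection{Reversible semigroups}
In the next theorem, the right reversible case is a variant of the argument of \cite{jz,sha}.

\begin{theorem}\label{rev}
Let $S$ be a left or right reversible semigroup of polynomials, and let $P\in S$ be non-special. Then $S\subseteq M(P)$.
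\end{theorem}

\begin{proof}
Suppose that $g=\gap\wh Q$ is finite for some $Q\in S$. Choose $n$ with $d^n>\max(g,L)$, where $d=\deg P$ and $L$ is as in Lemma \ref{basic}(b).

Assume that $S$ is left reversible. The elements
$$U=P\circ Q\circ P^{\circ n},\qquad V=Q\circ P^{\circ(n+1)}$$
of $S$ have the same degree, and $U\circ X=V\circ Y$ for some $X,Y\in S$. By Lemma \ref{levi}(b), we have $U=V\circ\sigma$ with $\deg\sigma=1$. Since
$$\gap\wh U=d^ng<d^{n+1}g=\gap\wh V,$$
formula \eqref{gap} forces $\gap\wh\sigma=d^ng$. This number is finite and greater than $L$, contrary to Lemma \ref{basic}(b).

Assume that $S$ is right reversible. Then $X\circ P^{\circ n}\circ Q=Y\circ P^{\circ n}$ for some $X,Y\in S$, that is,
$$\wh X\circ(z^{d^n}\circ\wh Q)=\wh Y\circ z^{d^n}.$$
The series in parentheses has gap $g$ and degree greater than $g$. So the left side has gap $g$, by \eqref{gap}. The right side has gap at least $d^n>g$, a contradiction.
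\end{proof}

\subsection{Left amenable semigroups}

\begin{proof}[Proof of Theorem \ref{left}]
The implications $5\Rightarrow4$ and $4\Rightarrow3$ follow from Theorem \ref{str}(b) and Theorem \ref{sgr}(c). The implication $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ holds by Lemma \ref{abs}.

To prove $1\Rightarrow5$, take a non-special $P\in S$ of degree $d$. By Theorem \ref{rev}, we have $S\subseteq M(P)$. Let $Q\in S$ and $\wh Q=cz^n$. By Lemma \ref{basic}(b),(c), we have $P\circ Q=\zeta z\circ Q\circ P$ with $\zeta^\ell=1$, whence $c^{d-1}=\zeta$. Thus, for all $Q\in S$, the coefficient of $\wh Q$ is an $m$th root of unity, where $m=(d-1)\ell$.

The powers of $d$ modulo $m$ form a finite semigroup, which has an idempotent. So we can fix $k\geq1$ such that $t=d^k$ satisfies $t^2\equiv t\pmod m$.

Given $Q\in S$ with $\wh Q=cz^n$, left reversibility provides $X,Y\in S$ such that
$$P^{\circ k}\circ X=Q\circ P^{\circ k}\circ Y.$$
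If $x$ and $y$ are the coefficients of $\wh X$ and $\wh Y$, then $x^t=cy^{nt}$. So $c=w^t$ with $w^m=1$, and $c^t=w^{t^2}=w^t=c$. This means that $\wh Q$ commutes with $z^t$. Hence $S\subseteq C(P^{\circ k})$, and $P^{\circ k}$ is non-special by Theorem \ref{str}(a).

Finally, let $S$ have no elements of degree one. If 4) holds, then by Theorem \ref{sgr} the semigroup $S$ is cancellative and any $A,B\in S$ satisfy \eqref{tw}, so $A^{\circ k}=B^{\circ l}$. Conversely, if $A^{\circ k}=B^{\circ l}$, then $A^{\circ2k}$ lies in both $A\circ S$ and $B\circ S$.
\end{proof}

\subsection{Right amenable semigroups}

\begin{proof}[Proof of Theorem \ref{right}]
The implication $1\Rightarrow5$ follows from Theorem \ref{rev} and Lemma \ref{green}(a).

If $S\subseteq E(P)$, then the support $J_P$ of $\mu_P$ is the Julia set of every element of $S$ of degree at least two, and is preserved by those of degree one. So $S\subseteq I(J_P)$, and $5\Rightarrow4$ follows from Lemma \ref{green}(c).

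If $S\subseteq I(K)$ and $P\in S$ is non-special, then $S\subseteq M(P)$ by Lemma \ref{green}(b). So $4\Rightarrow3$ follows from Theorem \ref{str}(b).

Under condition 3), every subsemigroup of $S$ is right amenable, by Theorem \ref{sgr}(a). This gives $3\Rightarrow2$. It also gives $3\Rightarrow6$, because a free semigroup of rank two is not right reversible. The implications $2\Rightarrow1$ and $6\Rightarrow1$ hold by Lemma \ref{abs}.

Finally, let $S$ have no elements of degree one. Then 3) implies \eqref{tw} by Theorem \ref{sgr}(b). Conversely, \eqref{tw} shows that $A^{\circ2k}$ lies in both $S\circ A$ and $S\circ B$.
\end{proof}

\section{Semigroups of tame rational functions}

\subsection{Factors of tame rational functions}
We replace irreducible curves by their normalizations. If $f\neq h$ are non-constant meromorphic functions on a compact Riemann surface $Z$ and $A\circ f=A\circ h$, then $(f,h)$ maps $Z$ onto a non-diagonal component of $A(x)=A(y)$. So $A$ is tame exactly when no such pair exists with $Z$ of genus zero or one. Consequently, tame functions can be cancelled on the left, and their compositions are tame.

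The next lemma is a version of Corollary 3.6 of \cite{tame}. The idea of passing to the fiber square of a map is borrowed from the genus estimates of \cite{tame,genera}.

\begin{lemma}\label{lf}
Let $A$ be tame of degree $d$. If rational functions $V,X,Y$ satisfy $A\circ X=V\circ Y$ and $\deg V>d^3$, then $V=A\circ Q$ for some rational function $Q$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, after cancelling a common right factor of $X$ and $Y$ we may assume that $\C(X,Y)=\C(z)$. Since $X$ is a root of the equation $A(t)=V(Y)$ over $\C(Y)$, the degree $k$ of $Y$ is at most $d$. If $k=1$, take $Q=X\circ Y^{-1}$.

Otherwise, let $Z$ be a non-diagonal component of $Y(x)=Y(y)$. It has bidegree at most $(k,k)$, so its genus is at most $(k-1)^2$. On $Z$ we have $A(X(x))=A(X(y))$, and $X(x)\neq X(y)$ because $X$ and $Y$ generate $\C(z)$. So $(X(x),X(y))$ maps $Z$ onto a non-diagonal component $Z'$ of $A(x)=A(y)$.

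Since $Z'$ has genus at least two, this map has degree less than $k^2$, by the Riemann--Hurwitz formula. The first coordinate on $Z'$ has degree at most $d$. Hence $\deg X\leq dk^2$, and
$$\deg V=d\deg X/k\leq d^2k\leq d^3,$$
a contradiction.
\end{proof}

The de Franchis theorem \cite{df} states that there are only finitely many non-constant holomorphic maps from a given compact Riemann surface to a given compact Riemann surface of genus at least two.

\begin{lemma}\label{fin}
Let $A$ be tame, and let $B$ be a rational function. There are only finitely many rational functions $U$ such that $B$ is a right factor of $A\circ U$ but not of $U$.
\end{lemma}

\begin{proof}
Such a function $U$ is not constant on a general fiber of $B$. So $U(x)\neq U(y)$ on some component $Z$ of $B(x)=B(y)$, whereas $A(U(x))=A(U(y))$ on $Z$. Thus $(U(x),U(y))$ maps $Z$ onto a non-diagonal component $Z'$ of $A(x)=A(y)$, and this map determines $U$. There are finitely many pairs $Z,Z'$, and finitely many maps for each pair by the de Franchis theorem.
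\end{proof}

\subsection{Amenable semigroups}
The common iterates below are found by a pigeonhole argument, as in \cite{tame}. Lemma \ref{fin} takes the place of the finiteness theorems for decompositions of iterates and for centralizers used in \cite{amen}.

\begin{proof}[Proof of Theorem \ref{tame}]
The implications $3\Rightarrow2$ and $5\Rightarrow6$ are trivial, and $2\Rightarrow1$ and $6\Rightarrow1$ hold by Lemma \ref{abs}.

Assume 4). Write $V\in C(P)$ as $U\circ P^{\circ k}$ with $k\geq0$ maximal. Then $U\in C(P)$, so $P$ is a right factor of $P\circ U=U\circ P$ but not of $U$. By Lemma \ref{fin}, there are finitely many such $U$, and Lemma \ref{fol} gives 3). Moreover, for $V\in S$ two iterates $V^{\circ i}$ and $V^{\circ j}$, $i<j$, yield the same $U$. Then $V^{\circ j}=V^{\circ i}\circ P^{\circ s}$ for some $s\geq1$, and so $V^{\circ(j-i)}=P^{\circ s}$. This gives 5).

It remains to prove $1\Rightarrow4$. Fix $A\in S$ of degree $d$. Write each $V\in S$ as
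$$V=A^{\circ k}\circ\rho(V)$$
with $k\geq0$ maximal. Since $A$ cancels on the left, the rational function $\rho(V)$ is well defined, and $\rho(A\circ V)=\rho(V)$. Left reversibility gives $A^{\circ(k+1)}\circ X=V\circ Y$, that is, $A\circ X=\rho(V)\circ Y$. Hence $\deg\rho(V)\leq d^3$, by Lemma \ref{lf} and the maximality of $k$.

We claim that \emph{if $B\in S$ and $\deg B>d^3$, then the set $\rho(S\circ B)$ is finite}. Indeed, if $V\in S$ and $U=\rho(V\circ B)$, then $\rho(V)\circ B=A^{\circ e}\circ U$ for some $e\geq0$. Since $\deg U\leq d^3<\deg B$, we have $e\geq1$, and $B$ is not a right factor of $U$. Also, $e$ is bounded, since $d^e\leq d^3\deg B$. The claim now follows from Lemma \ref{fin} applied to $A^{\circ e}$ and $B$.

Let $V\in S$. The claim, applied to an iterate $B$ of $V$ of large degree, gives $\rho(B^{\circ i})=\rho(B^{\circ j})$ for some $i<j$. So $B^{\circ j}=A^{\circ s}\circ B^{\circ i}$ for some $s\geq1$, and $B^{\circ(j-i)}=A^{\circ s}$. Thus $V$ and $A$ have a common iterate, and in particular $V$ commutes with $A^{\circ n}$ for some $n>4$. It follows that $\rho(V)$ commutes with $A^{\circ n}$, and that
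$$\rho(V)=\rho(A^{\circ n}\circ V)=\rho(V\circ A^{\circ n})\in\rho(S\circ A^{\circ4}).$$
By the claim, the set $\rho(S)$ is therefore finite. So a single iterate $P$ of $A$ commutes with all its elements. Then $S\subseteq C(P)$, and $P$ is tame.
\end{proof}

\end{document}
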